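\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{{\bf THE EXPONENT OF SENSIBLE QUANTUM MECHANICS:\\
HOW WELL CAN ONE PERCEPTION TEST IT?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Page's variant SQM$n$ of Sensible Quantum Mechanics, the measure of a
perception is the $n$th power of an expectation value. Page showed that a
perception of $k$ decimal digits can give $|n-1|\lesssim 4/k$ at 99\%
confidence, if every digit is perceived faultlessly and all numbers attract
equal attention. Here the problem is treated for an arbitrary noisy relation
between stimulus and perception. The best attainable limit is bounded on both
sides in terms of the R\'enyi capacities of that channel. For a wide class of
channels with large Shannon capacity $C$ and equal attention, the bounds meet
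at $2\arcosh(\Lambda)/C$, where $\Lambda$ is an explicit function of the
confidence level and the chance of success.

A second test attains a limit of the same form when the experience operators
are unknown. It tolerates unequal attention and occasional lapses, and the
subject need read only one label. The rest of the display need merely leave a
statistical impression. Some bound on unequal attention is shown to be
necessary. Finally, every SQM$n$ theory has a linear twin that no experiment
can reliably tell from it when $|n-1|$ is small compared with the inverse
capacity.
\end{abstract}

\section{Basic Ideas of the Test}

A probabilistic law is normally tested by repetition. One collects many
results, reduces them to a few numbers, and looks at the numbers. This fails
for a law that governs only the last step, the looking. The records are then
the same whether or not the law is true, and all the evidence must fit inside
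one experience.

Page's Sensible Quantum Mechanics (SQM) \cite{Page95} is such a law. The
quantum state $\sigma$ never collapses. Each perception $p$, meaning the whole
of one conscious experience, has a positive experience operator $E(p)$, and
its measure density with respect to a prior measure $\mu_0$ is
$m(p)=\sigma[E(p)]$. Page compared this with the theories SQM$n$, in which a
set $A$ of perceptions has measure
\begin{equation}
\mu(A)=\int_A m(p)^n\,d\mu_0(p),\qquad n>0 .
\end{equation}

In his test a quantum device displays a $k$-digit integer. The integers are
divided into three classes, with $1$, $10^{k/2}$ and nearly $10^k$ members,
and the classes get equal quantum weight. If $n=1$, one third of the measure
belongs to perceptions of the middle class, and such a perception gives
$|n-1|\lesssim4/k$ at 99\% confidence. With his estimate $k\approx8$, this is
$|n-1|\lesssim1/2$. The derivation assumes that the integer reaches
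consciousness without error and that all integers are equally effective at
producing perceptions.

I know of no later improvement. Returning to the question in 2022, Page
\cite{Page22} considered an awareness of the fluctuations among several
sub-results. He suspected an uncertainty going as the inverse square root of
their number, and he doubted that humans could reach a few percent.

Here I remove the assumption of faultless perception, weaken that of equal
effectiveness, and find the best limit any choice of quantum weights can give.
Section 4 shows that for large regular channels it is
\begin{equation}
|n-1|<\frac{2\arcosh\Lambda}{C}\,[1+o(1)],\qquad
\Lambda=\frac{s(1-\alpha)}{\alpha(1-s)} .
\label{main}
\end{equation}
Here $C$ is the capacity, in nats, of the channel from stimulus to perception,
$1-\alpha$ is the confidence level, and $s$ is the probability that the test
succeeds if $n=1$. Section 5 gives a test that needs no detailed knowledge of
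the channel. Section 6 extends the limitation, with a weaker constant, to
arbitrary quantum experiments.

These are theorems about the framework. They do not say how large $C$ is for a
human being, a question to which I return in Section 8.

\section{Why Capacity Matters rather than Digits}

The reason to expect Eq.~(\ref{main}) is simple. If a quantum weight is split
equally among $K$ perceptions, their total measure is multiplied by $K^{1-n}$.
For this to happen the perceptions must differ, but the subject need not be
able to say how. A pattern too intricate to read can therefore change the
measure of a legible label displayed beside it. What counts is how much
difference the choice of pattern makes to the perception.

For perfectly distinct outcomes this mechanism is well known. Powers of Born
probabilities have been studied as modified measurement postulates
\cite{Aar,GM}, and Ogunnaike \cite{Ogu} has recently traced their many-body
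effects to the R\'enyi entropy of the outcomes. In such theories the
measurement records themselves are biased, which does not happen in SQM$n$.

A distribution proportional to $q_x^n$ is also a Gibbs distribution at inverse
temperature $n$. The largest heat capacity of $N$ levels is about
$(\ln N)^2/4$ \cite{Cor,RW}, so a best precision of order $1/\ln N$ is
familiar in thermometry, where Bayesian bounds are known as well \cite{Meh}.
These results do not cover a noisy perceiver. In SQM$n$ the noise acts {\it
before} the power is taken, so the perception is not a noisy reading of a
Gibbs sample.

The mathematics suited to that order of operations turns out to be Gallager's
theory of noisy channels \cite{Gal65,Gal68}. Its functions and its
random-coding methods are standard. What is new here, as far as I know, is
their identification with measures of perceptions, together with the tests and
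the optimality statements that follow.

\section{Hypotheses for Stimuli and Responses}

As in \cite{Page95}, all probabilities are conditional on a set $S$ of
perceptions, here those of looking at the display. Integrals are taken with
$d\mu_0$, and over $S$ unless another domain is shown. A device selects a
stimulus $x$ from a finite set $X$, with quantum weights $q_x$ that sum to
one. Except in Section 6, I assume the following.

\medskip
{\bf Mixture Hypothesis}: On $S$ one has $m(p)=\sum_xq_xm_x(p)$, where the
$m_x$ do not depend on $q$.
\medskip

This holds when the choice of $x$ is recorded in orthogonal projectors $\Pi_x$
that commute with the $E(p)$, and the state conditional on $x$ does not depend
on $q$. It says nothing about how faithfully $x$ is perceived.

If $x$ were shown with certainty, the measure density would be the {\it
response} $V_x=m_x^n$. Call $w_x=\int V_x$ the {\it attention weight}, assumed
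positive and finite. The probability densities $W_x=V_x/w_x$ form the {\it
channel}. For $r>0$ define
\begin{equation}
u_r(p)=\Big[\sum_xq_xV_x(p)^{1/r}\Big]^r,\qquad Z_r(q)=\int u_r .
\label{uZ}
\end{equation}
Then SQM$n$ gives a set $A\subset S$ the probability
$P_n(A)=\int_Au_n/Z_n(q)$. I write $O_n=P_n(A)/[1-P_n(A)]$ for the odds.

Any responses are compatible with any exponent, as one sees by taking
$E(p)=\sum_xV_x(p)^{1/n}\Pi_x$. So there is a family of theories, one for each
$n$, that agree about every definite stimulus and differ only when the
stimulus is quantum mechanically uncertain.

Two elementary facts will be used repeatedly. First, $u_r$ is a power mean of
order $1/r$. It is therefore nonincreasing in $r$, and by H\"older's
inequality it is log-convex in $r$. The same then holds for $Z_r$. Second,
$(\sum a_i)^r\ge\sum a_i^r$ for $r\ge1$ and $a_i\ge0$, with the reverse
inequality for $r\le1$. So if $q$ is uniform on a list of $K$ stimuli,
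repetitions allowed, with mean attention weight $\bar w$, then
\begin{equation}
Z_r\ge\bar wK^{1-r}\quad(r\ge1),\qquad Z_r\le\bar wK^{1-r}\quad(r\le1).
\label{list}
\end{equation}

When every $w_x=1$, the quantity $-\ln Z_r(q)$ is exactly Gallager's function
$E_0(r-1,q)$ \cite{Gal65}. It vanishes at $r=1$, and its derivative there is
the mutual information between stimulus and perception. Writing $Z^W_r$ for
$Z_r$ computed with $W$ in place of $V$, define
\begin{equation}
C(r)=\max_q\frac{\ln Z^W_r(q)}{1-r}.
\end{equation}
This is the R\'enyi capacity of order $1/r$ \cite{Sib,Csi,Nak}. Let $C$ be the
Shannon capacity. Log-convexity, together with $Z_r^W\le\sum q_x^r$ for $r<1$,
gives
\begin{equation}
C(1+\delta)\le C\le C(1-\delta)\le\ln|X|\qquad(0<\delta<1).
\label{order}
\end{equation}
I shall also need the R\'enyi divergence
$D_a(W\|Q)=(a-1)^{-1}\ln\int W^aQ^{1-a}$.

\section{Testing Theories with Known Responses}

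Fix the responses and numbers $0<\alpha<s<1$. Call $\e$ {\it attainable} if
there are weights $q$ and a set $A$ with
\begin{equation}
P_1(A)\ge s,\qquad P_n(A)\le\alpha\ \text{ whenever }|n-1|\ge\e .
\end{equation}
This is Page's criterion, with $s=1/3$ and $\alpha=0.01$ in his example. Any
number larger than an attainable one is attainable. Let $\e_*$ be the infimum
of the attainable values, and let $\Lambda>1$ be as in Eq.~(\ref{main}). I
begin with what no test can do.

\medskip
{\bf Limitation Theorem}: Suppose the attention weights differ by at most a
factor $\kappa$. Let $0<\delta<1$ and $L=C(1-\delta)+\delta^{-1}\ln\kappa$. If
$\e\le\delta/(1+\delta)$ is attainable, then
\begin{equation}
\cosh\frac{\e L}{2}\ \ge\ \frac{\Lambda}{1+2\e+\e/[\delta(1-s)]}.
\label{limit}
\end{equation}
\medskip

To prove this, take $q$ and $A$ that attain $\e$. Rescale all the responses by
one constant so that $Z_1(q)=1$, and put $N=e^L\ge1$. Then every
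$w_x\le\kappa$, so
\begin{equation}
Z_{1-\delta}(q)\le\kappa\,e^{\delta C(1-\delta)}=N^\delta .
\label{moment}
\end{equation}
The idea is to compare $n=1$ with a mixture of its two neighbors,
\[
F=u_{1+\e}+N^{-\e}u_{1-\e}.
\]
Log-convexity gives $u_{1+\e}u_{1-\e}\ge u_1^2$, and hence
\begin{equation}
F\ge2N^{-\e/2}u_1 .
\label{Flow}
\end{equation}

For an upper bound, fix $p$ with $u_1(p)>0$; elsewhere $F=0$. Put
$Y=V_x(p)/u_1(p)$, and let $\langle\cdot\rangle$ average over $x$ with the
probabilities $q_xV_x(p)/u_1(p)$. Then $u_r=u_1\langle Y^{1/r-1}\rangle^r$ and
$\langle1/Y\rangle\le1$. Jensen's inequality gives
\begin{equation}
u_{1+\e}\le u_1\langle Y^{-\e}\rangle,\qquad
u_1\langle Y^\delta\rangle\le u_{1-\delta}.
\label{jensen}
\end{equation}
The inequality $t^{1-\e}\le(1-\e)t+\e$ gives
\begin{equation}
N^{-\e}u_{1-\e}\le
u_1\big[(1-\e)\langle(Y/N)^{\e/(1-\e)}\rangle+\e\big].
\label{tangent}
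\end{equation}

Next, for every $y>0$,
\begin{equation}
y^{-\e}+(1-\e)(y/N)^{\e/(1-\e)}\le
1+N^{-\e}+\frac{\e}{y}+\frac{\e}{\delta}\Big(\frac yN\Big)^\delta .
\label{point}
\end{equation}
(This adapts the usual proof of Kantorovich's inequality to a variable with
tails.) There are three cases.
\begin{itemize}
\item If $1\le y\le N$, the left side is at most $y^{-\e}+(y/N)^\e$. This is
convex in $\ln y$ and equals $1+N^{-\e}$ at both ends.
\item If $y<1$, the first term is at most $1+\e/y$ and the second is at most
$N^{-\e}$.
\item If $y>N$, the first term is at most $N^{-\e}$. For the second, use
$T^\theta\le1+\theta T$ with $T=(y/N)^\delta$ and
$\theta=\e/[(1-\e)\delta]\le1$.
\end{itemize}
Combining Eqs.~(\ref{jensen})--(\ref{point}) gives
\[
F\le(1+N^{-\e}+2\e)\,u_1+(\e/\delta)N^{-\delta}u_{1-\delta}.
\]
Integrating over $S\setminus A$ and using Eq.~(\ref{moment}), one finds
\begin{equation}
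\int_{S\setminus A}F\le(1+N^{-\e})\big[(1-s)(1+2\e)+\e/\delta\big].
\label{Fup}
\end{equation}
The two conditions $P_{1\pm\e}(A)\le\alpha$ imply
$(1-\alpha)\int_AF\le\alpha\int_{S\setminus A}F$. Equation~(\ref{Flow}) gives
$\int_AF\ge2N^{-\e/2}s$. These and Eq.~(\ref{Fup}) yield Eq.~(\ref{limit}),
which completes the proof.

To approach this bound, let the display show a pattern $x$ together with one
of $J\ge3$ labels. For the rest of this section, $W$ and its capacities refer
to the pattern alone.

\medskip
{\bf Ideal Label Hypothesis}: The stimuli are pairs $(j,x)$ and the
perceptions are pairs $(j',p)$. The responses are $\delta_{jj'}W_x(p)$, with
$W$ an arbitrary channel.

\medskip
{\bf Attainment Theorem}: Assume ideal labels and $s=1-2/J$. Let
$0<\delta\le1$ and $M=\lfloor e^{C(1+\delta)/2}\rfloor$. Then $\e$ is
attainable if
\begin{equation}
M^\delta\ge4\Lambda\qquad\text{and}\qquad
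\cosh(\e\ln M)\ge2^{\e/\delta}\Lambda .
\label{attain}
\end{equation}
The set $A$ may be taken to depend on the label alone.
\medskip

The first step is to show that for each positive integer
$K\le e^{C(1+\delta)}$, some list of $K$ patterns has
\begin{equation}
Z_{1+\delta}\le2K^{-\delta}.
\label{code}
\end{equation}
The argument is a familiar one from channel resolvability \cite{Hay}. Draw
$x_1,\dots,x_K$ independently from a distribution that achieves $C(1+\delta)$.
Put $h_i=W_{x_i}(p)^{1/(1+\delta)}$ and $\bar h=\mathbb Eh_1$. Symmetry, and
then the concavity and subadditivity of $t^\delta$, give
\begin{align*}
\mathbb E\Big(\frac1K\sum h_i\Big)^{1+\delta}
&=\mathbb E\Big[h_1\Big(\frac1K\sum h_i\Big)^\delta\Big]
\le\mathbb E\Big[h_1\Big(\frac{h_1}K+\bar h\Big)^\delta\Big]\\
&\le K^{-\delta}\,\mathbb Eh_1^{1+\delta}+\bar h^{1+\delta}.
\end{align*}
The last expression integrates to
$K^{-\delta}+e^{-\delta C(1+\delta)}\le2K^{-\delta}$, so some list obeys
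Eq.~(\ref{code}).

Since $Z_1=1$, log-convexity and Eq.~(\ref{list}) show that this list also
obeys
\begin{align}
K^{-t}\le Z_{1+t}&\le2^{t/\delta}K^{-t} &&(0<t\le\delta),\label{plus}\\
2^{-t/\delta}K^{t}\le Z_{1-t}&\le K^t &&(0<t<1).\label{minus}
\end{align}

Now give each label the quantum weight $1/J$. With label $1$, show one fixed
pattern. With each {\it middle} label $2,\dots,J-1$, spread the weight evenly
over a list with $K=M$. With label $J$, spread it over a list with $K=M^2$.
Let $A$ be the set of perceptions of a middle label. The common factor
$J^{-n}$ cancels, leaving
\begin{equation}
O_n=\frac{(J-2)\,Z_n(\text{list of }M)}{1+Z_n(\text{list of }M^2)}.
\label{odds}
\end{equation}
Thus $O_1=(J-2)/2=s/(1-s)$. It remains to show that $O_n\le(J-2)/(2\Lambda)$
for $|n-1|\ge\e$, since this bound equals $\alpha/(1-\alpha)$.

For $n=1\pm t$ in the ranges of Eqs.~(\ref{plus}) and (\ref{minus}), those
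equations give
\[
O_n\le(J-2)g(t),\qquad g(t)=\frac{2^{t/\delta}}{2\cosh(t\ln M)}.
\]
The function $\ln g$ is concave, and $g(\e)\le1/(2\Lambda)<g(0)$. Hence
$g(t)\le1/(2\Lambda)$ for all $t\ge\e$. For $n>1+\delta$, monotonicity of
$Z_n$ gives $O_n\le2(J-2)M^{-\delta}\le(J-2)/(2\Lambda)$. This completes the
proof.

Both theorems hold at finite size for every channel. They meet when the
R\'enyi capacities near order one are close together. Call a sequence of
channels {\it regular} if $C\to\infty$ and
\begin{equation}
\lim_{\delta\downarrow0}\ \limsup\ \frac{C(1-\delta)-C(1+\delta)}{C}=0 ,
\end{equation}
where the limit superior is along the sequence. Section 7 shows that displays
of many independently and identically perceived elements are regular, however
noisy each element is.

\medskip
{\bf Capacity Theorem}: For a regular sequence of channels with ideal labels,
and fixed $\alpha<s=1-2/J$,
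\begin{equation}
\lim\ \e_*\,C=2\arcosh\Lambda .
\end{equation}
\medskip

To see this, fix $\delta$ small enough that $C(1+\delta)\to\infty$. For any
$\tau>\arcosh\Lambda$, the value $\e=\tau/\ln M$ eventually satisfies
Eq.~(\ref{attain}). So $\limsup\e_*C(1+\delta)\le2\arcosh\Lambda$, and in
particular $\e_*\to0$.

In the other direction, consider any weights on the labeled display, giving
total weight $a_j$ to label $j$. For $r<1$,
\[
Z_r\le\sum_ja_j^r\,e^{(1-r)C(r)}\le e^{(1-r)[C(r)+\ln J]}.
\]
The labels thus add at most $\ln J$ to the capacity, and the Limitation
Theorem gives $\liminf\e_*[C(1-\delta)+\ln J]\ge2\arcosh\Lambda$. Letting
$\delta\downarrow0$, and using regularity and Eq.~(\ref{order}), finishes the
proof.

At 99\% confidence, three labels give $\Lambda=49.5$ and $\e_*\sim9.19/C$.
With $J=200$ the chance of success rises from one third to 99\%, and
$\e_*\sim19.8/C$.

\section{Testing Theories with Unknown Responses}

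The lists above were chosen with knowledge of the channel, and nobody knows
the experience operators. I now give one arrangement that works under coarse
assumptions about them. The stimuli are pairs $(j,x)$, where $j$ is one of
$J\ge3$ labels and $x$ is a pattern of $B$ bits.

\medskip
{\bf Legible Label Hypothesis}: $S$ is the union of disjoint sets
$S_1,\dots,S_J$, and the response to $(j,x)$ vanishes outside $S_j$.

\medskip
{\bf Bounded Attention Hypothesis}: For some $w>0$, every attention weight
lies between $w$ and $\kappa w$.

\medskip
{\bf Narrowing Hypothesis}: One can measurably assign to each perception $p$ a
set $\Gamma(p)$ containing at most a fraction $1/N$ of all patterns, such that
for every $(j,x)$ the probability under $W_{j,x}$ that $x\notin\Gamma(p)$ is
at most $\eta<1$.
\medskip

The last hypothesis says that, apart from lapses, a perception narrows down
the pattern by a factor $N$. Neither the subject nor the experimenter need
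know $\Gamma$, and it need not fix a single bit. The responses may otherwise
depend arbitrarily on label and pattern. Page's idealization corresponds to
$\kappa=1$, $\eta=0$, and sets $\Gamma(p)$ with one member.

Choose $M=2^\ell$ with $M^2\le N$. Fix once and for all a binary
$B\times\ell$ matrix $G$ and a pattern $v$. For $a\in\{0,1\}^\ell$ put
$x_a=Ga+v$ modulo 2, as in the usual coset codes \cite{Gal68}. The device
gives each label the quantum weight $1/J$ and shows beside it
\begin{itemize}
\item the pattern $v$, if the label is $1$;
\item the pattern $x_a$, with $a$ made of $\ell$ unbiased quantum bits, if the
label is a middle one;
\item $B$ unbiased quantum bits, if the label is $J$.
\end{itemize}
Again $A$ is the set of perceptions of a middle label. The device stores only
$B(\ell+1)$ bits, however large $M$ is.

\medskip
{\bf Robustness Theorem}: Let $\e>0$. Any SQM$n$ theory obeying the three
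hypotheses has
\begin{align}
O_n&\ge\frac{J-2}{2\kappa} &&\text{if }n=1,\label{r1}\\
O_n&\le\frac{(J-2)\,\kappa\,M^{-\e}}{1-\eta} &&\text{if }n\le1-\e,\label{r2}\\
O_n&\le(J-2)\,\kappa\,2^\e\big(M^{-\e}+\eta+M^{-1/2}\big)
&&\text{if }n\ge1+\e.\label{r3}
\end{align}
The first two hold for every $(G,v)$. For each theory, the third holds for all
but a fraction at most $M^{-1/2}$ of the choices of $(G,v)$.
\medskip

For the proof, write the measure of $S_j$ as $J^{-n}Z_n^{(j)}$, where
$Z_r^{(j)}$ is computed from the responses and pattern weights for label $j$.
Each $Z_1^{(j)}$ is an average of attention weights, which gives
Eq.~(\ref{r1}).

Suppose $n<1$. By Eq.~(\ref{list}), each middle label has
$Z_n^{(j)}\le\kappa wM^{1-n}$. For label $J$, keep only the patterns in
$\Gamma(p)$, and let $f\le1/N$ be their fraction of all patterns. If $f>0$,
the power mean inequality on $\Gamma(p)$ gives
\[
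\Big[2^{-B}\!\!\sum_{x\in\Gamma(p)}\!V_{J,x}^{1/n}\Big]^n
\ge f^{\,n-1}\,2^{-B}\!\!\sum_{x\in\Gamma(p)}\!V_{J,x}
\ge N^{1-n}\,2^{-B}\!\!\sum_{x\in\Gamma(p)}\!V_{J,x}.
\]
The outer inequality is trivial if $f=0$. Integration gives
$Z_n^{(J)}\ge(1-\eta)wM^{2(1-n)}$, and Eq.~(\ref{r2}) follows.

Suppose $n\ge r=1+\e$, and let $j$ be a middle label. Let $\beta_j$ be the
probability that $x_b\in\Gamma(p)$ for some $b\ne a$, when $a$ is uniform and
$p$ is drawn from $W_{j,x_a}$. If $(G,v)$ is uniformly distributed, then $x_a$
and $x_b$ are independent and uniform for $a\ne b$. So the mean of $\beta_j$
over $(G,v)$ is at most $(M-1)/N<1/M$. By Markov's inequality, the average of
$\beta_j$ over the middle labels is at most $M^{-1/2}$, except for at most a
fraction $M^{-1/2}$ of the choices.

Call $a$ {\it identified} by $p$ if it is the only index with
$x_a\in\Gamma(p)$. Split
\[
\frac1M\sum_aV_{j,x_a}(p)^{1/r}=y_1(p)+y_2(p),
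\]
where $y_1$ is the identified term, if there is one, and $y_2$ is the rest.
Since $y_1$ has at most one term, $\int y_1^r\le M^{-r}\cdot M\kappa w$.
Jensen's inequality bounds $y_2^r$ by $M^{-1}$ times the sum of $V_{j,x_a}$
over the unidentified indices, so $\int y_2^r\le\kappa w(\eta+\beta_j)$. Using
$(y_1+y_2)^r\le2^\e(y_1^r+y_2^r)$, one gets
\[
Z_n^{(j)}\le Z_r^{(j)}\le2^\e\kappa w\,(M^{-\e}+\eta+\beta_j).
\]
Summing over the middle labels and dividing by $Z_n^{(1)}=w_{1,v}\ge w$ proves
Eq.~(\ref{r3}).

For example, take $J=3$, $\kappa=2$, $\eta=10^{-3}$ and $\ell\ge200$. At
$\e=8/\ell$ the right sides of Eqs.~(\ref{r2}) and (\ref{r3}) are below
$1/99$. A perception of the middle label, which has probability at least $1/5$
if $n=1$, then gives
\begin{equation}
|n-1|<8/\ell\approx16/\log_2N
\label{eight}
\end{equation}
at 99\% confidence. With $J=200$, $\kappa=2$, $\eta=10^{-5}$ and
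$\ell\ge3200$, the limit is $16/\ell$ and the chance of success exceeds 98\%.

One might hope to dispense with the Bounded Attention Hypothesis by shuffling
the stimuli. That cannot be done, even for a faultless perceiver.

\medskip
{\bf Masking Theorem}: Let $n>1$, and let each stimulus produce one perception
of its own. There is a distribution of attention weights, independent of $q$,
for which the mean of $P_n(x)$ equals $q_x$ for every $q$ and $x$.
\medskip

Take the $w_x$ to be independent positive stable variables, with
$\mathbb Ee^{-tw_x}=\exp(-t^{1/n})$ \cite{Fel}. Then
\begin{align*}
\mathbb E\,\frac{q_x^nw_x}{\sum_yq_y^nw_y}
&=\int_0^\infty\mathbb E\Big[q_x^nw_x\,e^{-t\sum_yq_y^nw_y}\Big]dt\\
&=\int_0^\infty\frac{q_x}{n}\,t^{1/n-1}e^{-t^{1/n}}dt=q_x .
\end{align*}
This property of stable weights is known from the random energy model and from
nested logit models \cite{Rue,Car}. Its consequence here is the following. If
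a test, randomized or not, succeeds with probability $s$ in SQM with equal
attention, then for every $n>1$ it succeeds with probability at least $s$ in
some SQM$n$ theory. Thus an unrestricted version of what Page calls the
Attention Effect would prevent any upper limit on $n$.

\section{Linear Twins of Nonlinear Theories}

So far the experimenter has only mixed definite stimuli. Could interference,
entanglement or a long adaptive protocol do much better? Any such experiment
amounts to a choice of quantum state. So let $\Sigma$ be any set of states,
and drop the Mixture Hypothesis. For a given SQM$n$ theory, assume that
$0<\int m_\sigma^n<\infty$ for each $\sigma\in\Sigma$, and put
$W_\sigma=m_\sigma^n/\int m_\sigma^n$.

\medskip
{\bf Twin Theorem}: Suppose that a probability density $Q$ obeys
$D_{1/n}(W_\sigma\|Q)\le R<\infty$ for all $\sigma\in\Sigma$. Then there is an
ordinary SQM theory, with the same experience operators and a different prior
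measure, whose probabilities $P'$ obey
\begin{equation}
|P'(A)-P_n(A)|\le|1-1/n|\,(R+1)
\label{twin}
\end{equation}
for every $\sigma\in\Sigma$ and every $A\subset S$.
\medskip

The least possible $R$ is the R\'enyi radius of order $1/n$ of the family
$\{W_\sigma\}$. For any family of probability measures this radius equals the
R\'enyi capacity of the same order (\cite{Csi} for finite sets, and Theorem 1
of \cite{Nak} in general).

For the proof, put $\lambda=1-1/n$. Take the new prior measure to be
$Q^\lambda d\mu_0$ where $Q>0$, and zero elsewhere in $S$. Fix $\sigma$, write
$U=Q/W_\sigma$, and let $\mathbb E$ denote the mean under $W_\sigma$, so that
$\mathbb EU\le1$. With respect to $\mu_0$, the linear theory has the
probability density $W_\sigma U^\lambda/\zeta$, where
\[
\zeta=\mathbb EU^\lambda=\exp[-\lambda D_{1/n}(W_\sigma\|Q)].
\]
The largest difference between the two probabilities of a set is $1-\Omega$,
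where $\Omega=\mathbb E\min(1,U^\lambda/\zeta)$.

If $n>1$, then $0<\lambda<1$ and $e^{-\lambda R}\le\zeta\le1$. Since
$(U^\lambda-1)_+\le\lambda U$,
\[
\Omega\ge\mathbb E\min(1,U^\lambda)\ge\zeta-\lambda\ge1-\lambda(R+1).
\]
If $n<1$, then $1\le\zeta\le e^{|\lambda|R}$, and $U>0$ almost surely because
the divergence is finite. One may assume $|\lambda|<1$, since otherwise
Eq.~(\ref{twin}) is trivial. For $U>1$ one has
$1-U^\lambda\le|\lambda|\ln U\le|\lambda|U$. Therefore
\[
\Omega\ge\zeta^{-1}\mathbb E\min(1,U^\lambda)
\ge e^{-|\lambda|R}(1-|\lambda|)\ge1-|\lambda|(R+1),
\]
which completes the proof.

A departure from linearity much smaller than the inverse capacity is thus
invisible to any experiment, unless the prior measure is independently known.

\section{Toy Models for the Tests}

First consider Page's $10^k$ integers with equal attention. All the capacities
equal $k\ln10$. For $s=1/3$ and $\alpha=0.01$, the Limitation Theorem gives
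\[
\liminf_{k\to\infty}k\,\e_*\ge\frac{2\arcosh49.5}{\ln10}\approx3.99 .
\]
So his three classes are asymptotically optimal within his model. For $k=8$,
put $\e=0.4$ and $\delta=0.99$ in Eq.~(\ref{limit}). The left side is below
$20$ and the right side is above $20.5$. No choice of quantum weights for
eight digits can therefore bring his limit of about $0.5$ down to $0.4$.

Next let the display have $B$ elements, each perceived independently through
the same finite channel $W_a$ of Shannon capacity $c>0$, with equal attention.
Let $\pi$ be an input distribution that achieves $c$, let $Q$ be the resulting
output distribution, and put $z(r)=Z_r(\pi)$ for one element. Product inputs
give
\begin{equation}
C(1+\delta)\ge-B\,\delta^{-1}\ln z(1+\delta).
\label{prodlow}
\end{equation}
For $r<1$ and any $q$, Jensen's inequality with respect to the product density
$Q_B$ gives
\[
Z_r(q)=\int Q_B\Big[\sum_xq_x\Big(\frac{W_x}{Q_B}\Big)^{1/r}\Big]^r
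\le\Big[\max_x\int Q_B\Big(\frac{W_x}{Q_B}\Big)^{1/r}\Big]^r .
\]
The last integral factorizes, so
\begin{equation}
C(1-\delta)\le B\max_aD_{1/(1-\delta)}(W_a\|Q).
\label{produp}
\end{equation}
By Theorem 4.5.1 of \cite{Gal68}, the relative entropy of $W_a$ with respect
to $Q$ is at most $c$ for every $a$, with equality where $\pi_a>0$. Hence the
right sides of Eqs.~(\ref{prodlow}) and (\ref{produp}), divided by $B$, both
tend to $c$ as $\delta\downarrow0$. The sequence is regular, with $C=Bc$, and
with ideal labels
\begin{equation}
\e_*\sim\frac{2\arcosh\Lambda}{Bc}.
\label{pixels}
\end{equation}
The precision improves as $1/B$, rather than $1/\sqrt B$, at any fixed level
of noise.

In this model no code is needed. Take $B$ even. Let no element be quantum
random for label $1$, half of them for a middle label, and all of them for
label $J$. Draw the random elements from $\pi$ and hold the others fixed. The
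measures of the three kinds of label are proportional to $1$, $z(n)^{B/2}$ and
$z(n)^B$, so exactly
\begin{equation}
O_n=\frac{J-2}{2\cosh[\frac12B\ln z(n)]}.
\end{equation}
Since $z$ is nonincreasing, with $z(1)=1$ and $z'(1)=-c$, this attains
Eq.~(\ref{pixels}). For a million bits, each registered correctly with
probability only $0.55$, one has $c=0.55\ln1.1+0.45\ln0.9\approx0.00501$.
Three labels then give $|n-1|\lesssim0.0018$ at 99\% confidence.

Finally, drop independence. Suppose only that from each perception one could
in principle extract a guess at the pattern that, except with probability
$\eta$, is right in at least a fraction $\frac12+\gamma$ of the $B$ bits. Let
$\Gamma(p)$ consist of the patterns that agree this well with the guess.
Hoeffding's inequality \cite{Hoe} bounds their fraction by $e^{-2\gamma^2B}$,
so the Narrowing Hypothesis holds with $\ln N=2\gamma^2B$. For $B=10^6$ and
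$\gamma=0.05$ one may take $\ell=3600$. With three legible labels, $\kappa=2$
and $\eta=10^{-3}$, Eq.~(\ref{eight}) gives
\begin{equation}
|n-1|<0.0023
\end{equation}
at 99\% confidence, for all but a fraction $2^{-1800}$ of the codes. This is
over two hundred times tighter than the eight-digit limit, although no bit
need be seen reliably and the errors may be arbitrarily correlated.

\section{Questions and Speculations}

First, how large is the capacity of a human perception? The million bits above
are an illustration and not an estimate. Block \cite{Blo} has argued that
experience contains much more than can be reported. Cohen, Dennett and
Kanwisher \cite{CDK} have argued against this, and it is unclear how to settle
the matter \cite{Phi}. If a display can make only about eight digits' worth of
difference to a perception, the Limitation Theorem shows that Page's pessimism
was justified. If it can make much more, the tests above turn that excess into
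precision without requiring it to be reported. Any limit so obtained is
conditional on the assumed $N$, $\eta$ and $\kappa$, and on the label being
read without error.

Second, how should the design be fixed? It must be the same in all the
branches that contribute to $S$, as must Page's division of the integers. If
$(G,v)$ were itself drawn by an unperceived quantum process, every label would
come with a uniformly random pattern, and the test would be void. A fixed
mathematical rule avoids this. The Robustness Theorem covers almost all
choices, but its bound for $n>1$ does not certify any particular one. An
explicit choice with a comparable guarantee would be useful.

Third, can the result be passed on? Page observed that being told of it, or
remembering it, is no substitute for perceiving the display. The Limitation
Theorem makes this quantitative. A perception that depends on the experiment
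only through one of $K$ reports has capacity at most $\ln K$. With bounded
attention it cannot support a limit of smaller order than $1/\ln K$, however
many trials the report summarizes.

\section{Conclusions}

With equal attention, the measure that SQM$n$ gives to the perceptions of an
uncertain stimulus is $e^{-E_0}$, where $E_0$ is Gallager's function for the
channel from stimulus to perception. The best limit on the exponent is
consequently fixed by the capacity of that channel, and for large regular
channels it is $2\arcosh(\Lambda)/C$. Page's $4/k$ is the noiseless case.

A limit inversely proportional to the information in a perception survives
when the experience operators are unknown, provided that a label can be read,
lapses are rare, and attention is bounded. Without any restriction on
attention there is no upper limit on $n$. And a nonlinearity well below the
inverse capacity can always be absorbed, to good accuracy, into the prior
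measure of a linear theory.

\end{document}
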